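\documentclass[11pt,a4paper,abstract=on]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Law}{\mathsf{L}}
\newcommand{\Tame}{\mathbf{Tame}}
\newcommand{\SSS}{\mathbf{SSS}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\bayes}{\mathsf{bayes}}
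\newcommand{\cond}{\mathsf{cond}}
\newcommand{\dens}{\mathsf{dens}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tame Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Disintegration as a Morphism,\\ and the Piecewise Smoothness of Nested Inference}
\maketitle

\begin{abstract}
We construct a quasitopos $\Tame$, with a commutative affine probability monad $\PP$, in which exact
Bayesian inference can be composed and the result differentiated. Disintegration is itself a
morphism: for sets $B,C$ definable in $\R_{\mathrm{an},\exp}$, one morphism
$\PP(B\times C)\times B\to\PP(C)$ returns a regular conditional distribution of every element of
$\PP(B\times C)$, singular laws included. Bayes' rule, Radon--Nikodym densities and expectation are
morphisms too. All definable maps are available, continuous or not, and manifolds embed fully and
faithfully. One can even condition on the value of a random function, which is impossible in
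quasi-Borel spaces.

Every finite objective built from these operations, nested to any depth, is for each $r$ of class
$C^r$ on the cells of a finite decomposition of its parameter space. No domination, transversality
or absolute continuity is assumed. The reason is that a parametric integral of a bounded definable
function over a cube is a $C^r$ function of finitely many definable functions of the parameter. As
an application, all nonnegative locally Lipschitz objectives of this kind satisfy Sard's condition,
so the convergence theory of the stochastic subgradient method applies to them.
\end{abstract}

\tableofcontents

\section{Introduction}

Many objectives in statistics and machine learning contain an inference problem. The value of an
experimental design is an average over posteriors. An agent that reasons about another agent
conditions on the outcome of a conditioning. To optimise such an objective by gradient methods, one
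first needs to know that it has a gradient. This paper gives a semantics in which that follows from
the way the objective is put together.

\subsection*{The problem}

Forr\'e's category $\SSS$ of sample-smooth spaces \cite{For26} is a quasitopos that contains the
manifolds and carries a probability monad whose Kleisli category is a Markov category. Conditioning
is left open there. Question~2 of \cite[\S8.4]{For26} asks when a joint kernel has a conditional
which is again a morphism. Three further limitations are recorded in \cite[\S\S6--7]{For26}.
Expectation is not a morphism. Differentiating an expectation needs a domination hypothesis, called
(D), which composition destroys. And a program that branches must be given a domain adapted to its
own branches.

These difficulties are linked. A conditional probability is a ratio of two integrals over a fibre
that moves with the observation. It can jump, and its denominator can vanish. The next stage of the
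program then integrates it across all these singularities.

\subsection*{The diagnosis, and the construction}

Conditioning creates jumps even from polynomial data, and so $\SSS$ lacks conditionals already for a
single measure on $\R^2$. Nor can the missing kernels be adjoined. Together with all smooth maps,
one of them generates nowhere differentiable probabilities (Proposition~\ref{prp:nogo}). The maps
allowed to produce an observation must therefore be restricted.

We take them to be the maps definable in an o-minimal structure such as $\R_{\mathrm{an},\exp}$.
These include arithmetic, $\exp$, $\log$ and comparisons. Their integrals need not be definable, and
the task is to find a larger class that is stable under inference. Call $U$ \emph{smoothable} if,
for every $r$, it can be written as
\[
 U=H\circ\sigma,\qquad \sigma\text{ bounded and definable},\quad H\text{ of class }C^r .
\]
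Call $w$ a \emph{weight} if $w=m\,e^U$ with $m$ definable and $U$ smoothable. All the singularities
of a weight lie in its definable ingredients, and all the non-definable content lies in $H$. We show
that weights are closed under integration. They are also closed under division and one-sided limits,
and disintegration is a composite of these three operations.

\subsection*{What is obtained, and at what price}

\begin{Thm}[Main theorem]\label{thm:main}
There is a quasitopos $\Tame$ with a strong commutative affine probability monad $\PP$ and an object
$\W$ with underlying set $[0,\infty]$, such that the following hold.
\begin{enumerate}
\item Definable sets with all definable maps embed fully and faithfully. So do manifolds with
$C^\infty$ maps. Every definable family of unnormalised densities of finite positive mass gives a
Kleisli morphism.
\item Expectation $\PP(\W)\to\W$ is a morphism. So is Bayes' rule
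$\PP(\Xcal)\times\W^\Xcal\to\PP(\Xcal)$, for every object $\Xcal$.
\item For definable $B,C$ there is a morphism $\cond:\PP(B\times C)\times B\to\PP(C)$ such that
$\cond(\mu,-)$ is a regular conditional distribution of $\mu$, for every $\mu$. Hence every Kleisli
morphism $\Zcal\to\PP(B\times C)$ has a conditional, for every object $\Zcal$.
\item For definable $A,B,B'$ and every object $\Ycal$, each Kleisli morphism
$A\to\PP(B^{B'}\times\Ycal)$ has a conditional given its function-valued component.
\item For every morphism $F:\R^q\to\W$ and every $r$, there is a partition of $\R^q$ into finitely
many definable $C^r$ cells, on each of which $F$ is either identically $\infty$ or finite and $C^r$.
\end{enumerate}
\end{Thm}

Part (5) applies to every higher-order program written with the operations in (1)--(4). So an
objective that is finite everywhere is $C^r$ outside finitely many submanifolds of positive
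codimension.

There are two main costs. Unbounded iteration is absent, as it must be if (5) is to hold. And a
computed expectation cannot be compared with a threshold, although it can be used as a likelihood or
as the odds of a later random choice.

\subsection*{Related work}

The closest semantic models are \cite{For26,HLMS23,LHSM23,KNS26}. The closest analytic results
concern integrals of globally subanalytic functions \cite{CLR00,CM11}. They cover neither Gaussian
densities nor integrals of quotients of integrals. Our main tool is the Yomdin--Gromov
parametrisation lemma, in the cellular form of Binyamini and Novikov \cite{BN21}. A fuller
comparison is in Section~\ref{sec:related}.

\subsection*{Reader's guide}

Section~\ref{sec:omin} lists what we quote from o-minimality. Section~\ref{sec:int} contains the
analysis and uses no category theory. Section~\ref{sec:tame} defines the category, and
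Section~\ref{sec:prob} the monad and the conditioning operators. Section~\ref{sec:app} treats
gradients and optimisation.

\subsection*{Notation}

We write $I:=(0,1)$, and $du$ for Lebesgue measure on $I^d$. The letters $A,B,C$ denote definable
sets, and $\Xcal,\Ycal,\Zcal$ general objects. In $[0,\infty]$ we use $0\cdot\infty=0$,
$1/0=\infty$ and $1/\infty=0$. A function into $[0,\infty]$ is definable if it is finite on a
definable set and definable there.

\section{Definable Sets: the Geometric Input}\label{sec:omin}

Nothing in this section is new, and no proofs are given.

\subsection{The Structure}

\begin{Def}[The structure]
Fix a polynomially bounded o-minimal expansion $\Rcal$ of the real field in which $\exp|_{[0,1]}$ is
definable, with a constant for each real number. Put $\Scal:=(\Rcal,\exp)$. Without qualification,
\emph{definable} means definable in $\Scal$.
\end{Def}

The reader may take $\Rcal=\R_{\mathrm{an}}$, so that $\Scal=\R_{\mathrm{an},\exp}$. Then
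polynomials, $\exp$, $\log$, $\arctan$, $\max$ and comparisons are definable. So are all their
composites, for instance networks with rectifier, sigmoid, softmax or threshold units.

\begin{Thm}[Terms, {\cite{DMM94}, \cite[Theorem B]{DS00}}]\label{thm:terms}
$\Scal$ is o-minimal. On the pieces of a finite definable partition of its domain, each definable
function is given by terms, that is, by composites of $\Rcal$-definable functions, $\exp$ and
$\log$. Here $\log x:=0$ for $x\le0$.
\end{Thm}

\begin{Thm}[Standard facts, \cite{Dri98,DM96}]
Let $r\ge1$.
\begin{enumerate}
\item[(O1)] \emph{Cells.} Given finitely many definable maps on $A$ and definable subsets of $A$,
there is a partition of $A$ into finitely many $C^r$ cells, compatible with the subsets, such that on
each cell each map is the restriction of a definable $C^r$ map on an open set. The same holds in
$\Rcal$.
\item[(O2)] \emph{Limits.} If $f$ is a definable function on $A\times I$, then
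$\lim_{\eps\downarrow0}f(a,\eps)$ exists in $[-\infty,\infty]$ and is definable in $a$.
\item[(O3)] \emph{Dimension.} If a definable subset of $\R\times\R^{n-1}$ has infinitely many fibres
of dimension $n-1$, then it has dimension $n$.
\item[(O4)] \emph{Choice.} One can assign to each nonempty definable set $S$ a point $e(S)\in S$,
depending only on the set $S$, so that $a\mapsto e(S_a)$ is definable for every definable family of
nonempty sets.
\item[(O5)] \emph{Stratification.} If $\Gamma\subseteq\R^q\times\R^k$ is closed and definable, then
$\Gamma$ and $\R^q$ have finite definable $C^r$ Whitney stratifications such that the projection
maps each stratum of $\Gamma$ submersively onto a stratum of $\R^q$.
\end{enumerate}
\end{Thm}

\subsection{Two Deeper Theorems}

A \emph{basic cell} in $\R^n$ is a product of $n$ factors, each equal to $I$ or to $\{0\}$. A map
$\phi$ from a basic cell to $\R^n$ is \emph{cellular} if each component $\phi_i$ depends only on the
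first $i$ coordinates and is strictly increasing in the $i$-th. Cellular maps are injective. The
next theorem is the cellular form of the Yomdin--Gromov lemma, whose o-minimal version is due to
Pila and Wilkie \cite{PW06}.

\begin{Thm}[Cellular parametrisation, \cite{BN21}]\label{thm:YG}
Let $X\subseteq I^n$ and $\sigma:X\to I^N$ be definable, and let $r\ge1$. Then $X$ is the union of
the images of finitely many definable cellular maps $\phi_j$ such that $\phi_j$ and
$\sigma\circ\phi_j$ are $C^r$ with bounded derivatives up to order $r$.
\end{Thm}

In an ordered field containing $\R$, write $g\preceq h$ if $|g|\le c|h|$ for some real $c$. Write
$g\asymp h$ if $g\preceq h\preceq g$, and $g\prec h$ if $h\preceq g$ fails.

\begin{Thm}[Wilkie's valuation inequality, {\cite[\S5]{Dri97a}}]\label{thm:val}
Let $K$ be an elementary extension of $\Rcal$. Let $E$ be an elementary extension of $K$ that is
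generated over $K$ by $N$ elements under $\Rcal$-definable functions. For all nonzero
$g_0,\dots,g_N\in E$ there are $k\in K^\times$ and real numbers $\lambda_i$ in the field of exponents
of $\Rcal$, not all zero, with $\prod_i|g_i|^{\lambda_i}\asymp k$.
\end{Thm}

\section{A Class of Functions Stable under Inference}\label{sec:int}

\subsection{Smoothable Maps}

\begin{Def}[Smoothable map]
A map $p$ from a definable set $A$ to a manifold $M$ is \emph{smoothable} if for every $r\ge1$ there
are a bounded definable $\sigma:A\to\R^N$ and a $C^r$ map $H$, from an open neighbourhood of
$\overline{\sigma(A)}$ to $M$, with $p=H\circ\sigma$.
\end{Def}

The map $\sigma$ need not be continuous, $H$ need not be definable, and both may depend on $r$. For
$M=\R$ a cut-off lets us assume $H\in C^r(\R^N)$. Bounded definable functions are smoothable.

\begin{Lem}[Elementary closure properties]\label{lem:smoothable}
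\leavevmode
\begin{enumerate}
\item Smoothable maps are closed under precomposition with definable maps, under tupling, and under
gluing along finite definable partitions.
\item If $p$ is smoothable, then $\overline{p(A)}$ is compact, and $g\circ p$ is smoothable whenever
$g$ is $C^\infty$ near $\overline{p(A)}$.
\item If $p$ is smoothable on $A\times I$, then $\lim_{\eps\downarrow0}p(a,\eps)$ exists and is
smoothable on $A$.
\item For each $r$, a smoothable map is $C^r$ on the cells of a finite partition into definable
$C^r$ cells. In particular it is Borel.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) For precomposition with $h$ use $\sigma\circ h$, and for a pair use $(\sigma_1,\sigma_2)$. To
glue maps $H_i\circ\sigma_i$ given on pieces $A_i$, pad the $\sigma_i$ with zeros to a common length.
Then put $\sigma:=(i,\sigma_i)$ on $A_i$, and $H(t,z):=H_i(z)$ for $|t-i|<1/2$.

(2) We have $\overline{p(A)}=H(\overline{\sigma(A)})$, so $g\circ H$ is $C^r$ near
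$\overline{\sigma(A)}$.

(3) By (O2), $\sigma_0(a):=\lim_\eps\sigma(a,\eps)$ is definable. It takes values in the closure of
the range of $\sigma$, and the limit of $p$ is $H\circ\sigma_0$.

(4) Apply (O1) to $\sigma$.
\end{proof}

\subsection{Moving the Singularities Out of the Integral}

The next theorem factors the law of a definable sampler into two stages. The first is deterministic
and contains all the branching. The second is random and is $C^r$ everywhere.

\begin{Thm}[Factorisation]\label{thm:factor}
Let $\sigma:A\times I^d\to\R^N$ be bounded and definable, and let $r\ge1$. There are a bounded
definable map $s:A\to\R^k$ and finitely many definable $C^r$ maps $y_j:\R^{k+d}\to\R^N$ and
$J_j:\R^{k+d}\to\R$ such that
\begin{equation}\label{eq:factor}
 \int_{I^d}h(\sigma(a,u))\,du=\sum_j\int_{I^d}h\big(y_j(s(a),u)\big)\,J_j(s(a),u)\,du
\end{equation}
for all $a\in A$ and all continuous $h:\R^N\to\R$.
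\end{Thm}
\begin{proof}
The case $d=0$ is trivial. Let $d=1$.

\emph{Charts.} After a definable bijection of $A$ and an affine change of the target, we have
$A\subseteq I^n$ and $\sigma(A\times I)\subseteq I^N$. Apply Theorem~\ref{thm:YG} to $\sigma$ with
order $r+2$. A chart whose last factor is $\{0\}$ meets each fibre $\{a\}\times I$ in at most one
point, and we discard it. The remaining charts have the form
\[
 \phi_j:Q_j\times I\to A\times I,\qquad \phi_j(z,t)=(\beta_j(z),\chi_j(z,t)),\qquad j=1,2,\dots,
\]
with $Q_j$ a basic cell, $\beta_j$ injective, and $\chi_j$ strictly increasing in $t$.

\emph{Extension.} Drop the factors $\{0\}$, so that $Q_j\times I$ becomes an open cube. The maps
$\sigma\circ\phi_j$ and $\partial_t\chi_j$ have bounded derivatives up to order $r+1$, so they extend
to definable $C^r$ maps on the closed cube. A $C^r$ map $g$ extends across a face $\{x=0\}$ by the
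reflection formula
\[
 g(x,x'):=\sum_{i=1}^{r+1}c_i\,g(-x/i,x')\quad(-1\le x<0),\qquad
 \text{where }\sum_ic_i(-1/i)^l=1\text{ for }0\le l\le r .
\]
Do this for each face in turn, and multiply by a piecewise polynomial $C^r$ cut-off. We obtain
definable $C^r$ extensions $Y_j$ of $\sigma\circ\phi_j$ and $D_j$ of $\partial_t\chi_j$ to the whole
Euclidean space.

\emph{Overlaps.} For $a\in\beta_j(Q_j)$ put $z_j(a):=\beta_j^{-1}(a)$, and let $E_j(a)$ be the open
interval $\chi_j(z_j(a),I)$. For other $a$ put $z_j(a):=0$ and $E_j(a):=\emptyset$. The intervals
$E_j(a)$ cover $I$ up to a finite set. For $a\in\beta_j(Q_j)$, the interior of
\[
 \Big\{t\in I\ \Big|\ \chi_j(z_j(a),t)\notin\bigcup\nolimits_{i<j}E_i(a)\Big\}
\]
has at most $j$ components. List them from left to right as $(p_{jl}(a),q_{jl}(a))$, $l\le j$. Put
$p_{jl}(a)=q_{jl}(a)=0$ for unused indices and for $a\notin\beta_j(Q_j)$. These endpoints are bounded
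definable functions of $a$. The images of the listed intervals partition $I$ up to a finite set, so
\[
 \int_Ih(\sigma(a,u))\,du=\sum_{j,l}\int_{p_{jl}(a)}^{q_{jl}(a)}
 h\big(Y_j(z_j(a),t)\big)\,D_j(z_j(a),t)\,dt .
\]
Let $s(a)$ be the tuple of all $z_j(a),p_{jl}(a),q_{jl}(a)$. Substituting
$t=t_{jl}:=p_{jl}+(q_{jl}-p_{jl})u$ gives \eqref{eq:factor}, with
\[
 y_{jl}:=Y_j(z_j,t_{jl}),\qquad J_{jl}:=(q_{jl}-p_{jl})\,D_j(z_j,t_{jl}).
\]
These are definable $C^r$ functions of $(s,u)$.

\emph{Induction.} For $d>1$ write $u=(u',v)$ with $v\in I$. The case $d=1$, over the base
$A\times I^{d-1}$, gives $s_1,y_j,J_j$ with
\[
 \int_Ih(\sigma(a,u',v))\,dv=\tilde h(s_1(a,u')),\qquad
 \tilde h(z):=\sum_j\int_Ih(y_j(z,v))J_j(z,v)\,dv .
\]
The function $\tilde h$ is continuous. The inductive hypothesis for $s_1$ gives $s,y_i',J_i'$, and we
apply it to $\tilde h$. This yields \eqref{eq:factor} with the maps $y_j(y_i'(s,u'),v)$ and the
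factors $J_j(y_i'(s,u'),v)\,J_i'(s,u')$.
\end{proof}

\begin{Cor}[Smoothable functions are closed under integration]\label{cor:int}
If $U:A\times I^d\to\R$ is smoothable, then so is $a\mapsto\int_{I^d}U(a,u)\,du$.
\end{Cor}
\begin{proof}
Write $U=H\circ\sigma$ with $H\in C^r(\R^N)$, and take $h=H$ in \eqref{eq:factor}. The integral equals
$\tilde H(s(a))$, where $\tilde H(z):=\sum_j\int_{I^d}H(y_j(z,u))J_j(z,u)\,du$. The integrand is $C^r$
on all of $\R^{k+d}$ and the cube is bounded, so $\tilde H$ is $C^r$.
\end{proof}

\begin{Rem}[Arbitrary o-minimal structures]
So far we have used only o-minimality. Hence in \emph{every} o-minimal expansion of the real field,
the volume of the fibres of a definable subset of $\R^q\times I^d$ is, for each $r$, of class $C^r$
on the cells of a finite definable partition of $\R^q$.
\end{Rem}

\subsection{Unbounded Integrands}

To divide by an integral we must control it relative to its own size. This subsection provides an
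auxiliary change of variables which reduces that problem to Corollary~\ref{cor:int}. The first lemma
adapts Rosenlicht's asymptotic integration in Hardy fields of finite rank \cite{Ros83} to families.
The idea of bounding the rank by Theorem~\ref{thm:val} appears in \cite{LMS03}.

\begin{Lem}[Primitives up to a bounded factor]\label{lem:primitive}
Let $B\subseteq\R^n\times\R$ and $f:B\to(0,\infty)$ be definable. There are a constant $c\ge1$,
disjoint cells $B_1,\dots,B_k\subseteq B$, and definable functions $G_j$ on $B_j$ with the following
properties. The nonempty fibres of $B_j$ over $\R^n$ are open intervals. The $B_j$ cover each fibre
of $B$ up to a finite set. Each $G_j$ is $C^1$ in the last variable $x$, and
$f/c\le\partial_xG_j\le cf$ on $B_j$.
\end{Lem}
\begin{proof}
Call a definable subset of $B$ \emph{good} if it lies in the graph of a definable function on $\R^n$,
or if it has the form
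\[
 \{(a,x)\in B\mid \partial_xG\text{ exists and }f/c\le\partial_xG\le cf\}
\]
with $G:\R^{n+1}\to\R$ definable and $c\ge1$. By (O1) it suffices to cover $B$ by finitely many good
sets. Suppose this is impossible. By compactness, some elementary extension of $\Scal$ has a point
$(a,b)$ of $B$ that lies in no good set.

\emph{A differential field.} Let $K$ and $L$ be the definable closures of $a$ and of $(a,b)$. Both
are elementary extensions of $\Scal$, and $b\notin K$. So every $K$-definable property of $b$ holds
on an open interval around $b$ with endpoints in $K\cup\{\pm\infty\}$, and such an interval meets
$K$. Consequently
\[
 \partial\big(g(a,b)\big):=(\partial_xg)(a,b)\qquad(g\text{ definable})
\]
is a well-defined derivation of $L$ with kernel $K$. Write $f$ for $f(a,b)$, and put
$D:=f^{-1}\partial$. By the choice of $(a,b)$, no $G\in L$ satisfies $DG\asymp1$.

Call $g\in L^\times$ \emph{new} if $g\asymp k$ for no $k\in K$. Since $D$ is $K$-linear, every nonzero
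$DG$ is new. New elements lie outside $K$ and so have nonzero derivative. We may therefore define new
elements
\[
 g_0:=Db=1/f,\qquad g_{i+1}:=D\log|g_i|=Dg_i/g_i .
\]

\emph{Step 1: if $g$ is new and $u\preceq1$, then $Du\prec Dg/g$.} Otherwise $|u|\le c$ and
$0<|\partial g/g|\le c|\partial u|$ for some real $c$. Regard $u$ and $g$ as $K$-definable functions
of $x$. On an interval containing $b$ and some $b_0\in K$, they are $C^1$, the function $g$ has no
zero, the inequalities hold, and $\partial u$ has constant sign. The mean value theorem gives
\[
 \big|\log|g(b)|-\log|g(b_0)|\big|\le c\,|u(b)-u(b_0)|\le2c^2 .
\]
So $g(b)\asymp g(b_0)\in K$, and $g$ is not new.

\emph{Step 2: $g_{i+1}\prec g_i$ for all $i\ge1$.} Otherwise $u:=g_i/g_{i+1}\preceq1$. We compute
\[
 Du=u\,(g_{i+1}-g_{i+2})=g_i\,(1-g_{i+2}/g_{i+1}).
\]
Step 1 with $g=g_{i-1}$ gives $Du\prec g_i$, hence $g_{i+2}/g_{i+1}\asymp1$. But
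$g_{i+2}/g_{i+1}=D(-1/g_{i+1})$, and no derivative is $\asymp1$.

\emph{Step 3: the $g_i$ lie in a finitely generated extension.} By Theorem~\ref{thm:terms}, $f$ is
the value of a term at $(a,b)$. Let $c_1,\dots,c_N$ be the values of its subterms. Let
$E\subseteq L$ be generated by $K$ and the $c_i$ under $\Rcal$-definable functions. If $h$ is
$\Rcal$-definable and $z$ is a tuple from $L$, then (O1) for $\Rcal$ and the chain rule give
\[
 \partial(h(z))=\sum\nolimits_ih_i(z)\,\partial z_i
\]
with $\Rcal$-definable functions $h_i$. Also $\partial e^z=e^z\partial z$, and
$\partial\log z=\partial z/z$ for $z>0$. Induction on subterms shows $\partial c_i\in E$, and then the
displayed formula shows $\partial E\subseteq E$. Since $f\in E$, all the $g_i$ lie in $E$.

\emph{Conclusion.} Theorem~\ref{thm:val} gives an element
$u=k^{-1}\prod_{i=0}^N|g_i|^{\lambda_i}\asymp1$ with $k\in K^\times$ and $\lambda\ne0$. Let $j$ be the
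least index with $\lambda_j\ne0$. By Step 2,
\[
 Du=u\sum\nolimits_i\lambda_ig_{i+1}\asymp g_{j+1}=Dg_j/g_j .
\]
This contradicts Step 1.
\end{proof}

\begin{Lem}[Change of variables]\label{lem:flatten}
Let $f:A\times I^d\to[0,\infty]$ be definable. There are $c\ge1$ and definable maps
$m:A\to[0,\infty]$, $\psi:A\times I^d\to I^d$ and $\rho:A\times I^d\to[1/c,c]$ as follows. If
$m(a)=\infty$, then $\int f(a,x)\,dx=\infty$. If $m(a)<\infty$, then
\begin{equation}\label{eq:flatten}
 \int_{I^d}h(x)f(a,x)\,dx=m(a)\int_{I^d}h(\psi(a,u))\,\rho(a,u)\,du
 \qquad\text{for all Borel }h\ge0 .
\end{equation}
\end{Lem}
\begin{proof}
For $d=0$ take $m=f$. Let $d=1$. If $f(a,-)$ is infinite on an interval, put $m(a):=\infty$. For the
other $a$ it is infinite at only finitely many points, so we may assume that $f$ is finite.

Apply Lemma~\ref{lem:primitive} on $\{f>0\}$. Let $m_j(a)$ be the length of the range of $G_j(a,-)$,
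taken to be $0$ if the fibre is empty, and put $m:=\sum_jm_j$. Then
$m(a)/c\le\int f(a,x)\,dx\le c\,m(a)$. This settles the cases $m(a)\in\{0,\infty\}$. For the remaining
$a$ put
\[
 T(a,x):=\frac1{m(a)}\Big(\sum\nolimits_{i<j}m_i(a)+G_j(a,x)-\inf G_j(a,-)\Big)
 \qquad\text{on }B_j .
\]
The map $T(a,-)$ is injective, and its range is $I$ minus a finite set. Let $\psi(a,-)$ be its
inverse, and let $\rho(a,u)$ be the value of $f/\partial_xG_j$ at $(a,\psi(a,u))\in B_j$. Wherever
this leaves them undefined, put $\psi:=1/2$ and $\rho:=1$. Then \eqref{eq:flatten} is the
substitution $u=T(a,x)$.

For $d>1$, apply the case $d=1$ to the last variable, obtaining $m_1,\psi_1,\rho_1$. Apply the
inductive hypothesis to $m_1:A\times I^{d-1}\to[0,\infty]$, obtaining $m,\psi',\rho'$. With
$x':=\psi'(a,u')$ put
\[
 \psi(a,u',v):=(x',\psi_1(a,x',v)),\qquad \rho(a,u',v):=\rho'(a,u')\,\rho_1(a,x',v).
\]
If $m(a)=\infty$, then $m_1(a,-)$ has infinite integral, and hence so has $f(a,-)$. Otherwise
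$m_1(a,-)$ is finite almost everywhere, and Tonelli's theorem gives \eqref{eq:flatten}.
\end{proof}

\subsection{Weights}

\begin{Def}[Weight]
A \emph{weight} on $A$ is a function $w=m\,e^U$ with $m:A\to[0,\infty]$ definable and $U:A\to\R$
smoothable.
\end{Def}

\begin{Lem}[Arithmetic of weights]\label{lem:weights}
\leavevmode
\begin{enumerate}
\item Weights are closed under precomposition with definable maps, under gluing along finite
definable partitions, and under limits $\lim_{\eps\downarrow0}w(a,\eps)$, which always exist.
\item The sets $\{w=0\}$ and $\{w=\infty\}$ are definable. A bounded weight is smoothable.
\item For each $r$ there is a finite partition into definable $C^r$ cells, on each of which $w$ is
either identically $\infty$ or finite and $C^r$.
\item If $w,w'$ are weights, then so are $ww'$, $1/w$, $w^\lambda$ for real $\lambda>0$, $w+w'$ and
$\log(1+w)$.
\end{enumerate}
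\end{Lem}
\begin{proof}
Parts (1)--(3) follow from Lemma~\ref{lem:smoothable}, (O1), (O2) and the boundedness of $U$. In (4)
only the last two claims need an argument.

Where $0<m+m'<\infty$, put $t:=m/(m+m')\in[0,1]$. Then
\[
 me^U+m'e^{U'}=(m+m')\,e^V,\qquad V:=\log\big(te^U+(1-t)e^{U'}\big),
\]
and $V$ is smoothable by Lemma~\ref{lem:smoothable}(2). Elsewhere the sum is definable.

Where $m\le1$, the weight $w$ is smoothable. There $\log(1+w)=w\,\ell(w)$ is a weight, because
$\ell(x):=\log(1+x)/x$ is smooth and positive on $(-1,\infty)$. Where $1<m<\infty$, write
$1+w=(1+m)e^V$ as above. Then
\[
 \log(1+w)=\log(1+m)\cdot\big(1+V/\log(1+m)\big).
\]
The second factor is smoothable. By concavity of $\log$ it is at least $\min(1,e^U)$, so its
logarithm is smoothable too. Where $m=\infty$ the value is $\infty$. Now glue.
\end{proof}

\begin{Thm}[Weights are closed under integration and normalisation]\label{thm:weights}
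Let $w$ be a weight on $A\times I^d$. Then $Z(a):=\int_{I^d}w(a,x)\,dx$ is a weight on $A$. On
$A':=\{0<Z<\infty\}$ there are a definable $\psi:A'\times I^d\to I^d$ and a smoothable
$V:A'\times I^d\to\R$ with
\[
 \frac{w(a,x)\,dx}{Z(a)}=\psi(a,-)_*\big(e^{V(a,u)}\,du\big).
\]
\end{Thm}
\begin{proof}
Write $w=fe^U$ with $f$ definable, and apply Lemma~\ref{lem:flatten} to $f$. The function
\[
 V_0(a,u):=\log\rho(a,u)+U(a,\psi(a,u))
\]
is smoothable. By Corollary~\ref{cor:int}, so is $\int e^{V_0}du$. The latter takes values in a
compact subset of $(0,\infty)$, so $V_1(a):=\log\int e^{V_0(a,u)}du$ is smoothable.

Where $m<\infty$, equation \eqref{eq:flatten} says that
$w(a,x)\,dx=m(a)\,\psi(a,-)_*(e^{V_0}du)$. Thus $Z=me^{V_1}$ there. Where $m=\infty$, both sides of
this last identity are infinite, because $U$ is bounded. Finally take $V:=V_0-V_1$.
\end{proof}

\section{Tame Spaces}\label{sec:tame}

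\subsection{Definition}

\begin{Def}[Tame space]
A \emph{tame space} is a set $\Xcal$ together with, for each definable set $A$, a set of maps
$A\to\Xcal$ called \emph{plots}, such that:
\begin{enumerate}
\item constant maps and the empty map are plots;
\item a plot precomposed with a definable map is a plot;
\item a map is a plot if it is one on each piece of a finite definable partition.
\end{enumerate}
A \emph{morphism} is a map that sends plots to plots. This defines the category $\Tame$.
\end{Def}

\begin{Prp}[$\Tame$ is a quasitopos]
$\Tame$ is a complete and cocomplete quasitopos, and in particular it is cartesian closed.
\end{Prp}
\begin{proof}
Consider the small category of definable sets and maps, with the finite definable partitions as
covers. It has a terminal object, and its points functor is faithful. Covers are jointly surjective
and stable under pullback, and representable presheaves are sheaves. So it is a concrete site. Tame
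spaces are its concrete sheaves, and these form a complete and cocomplete quasitopos by \cite{BH11}.
\end{proof}

\begin{Eg}[The basic objects]\label{eg:objects}
A definable set $B$ is a tame space whose plots are the definable maps. A manifold $M$ gives a tame
space $M^\sm$ whose plots are the smoothable maps. The space $\W$ is $[0,\infty]$ with the weights as
plots. The axioms hold by Lemmas~\ref{lem:smoothable} and~\ref{lem:weights}.

By the same lemmas, the operations in Lemma~\ref{lem:weights}(4) are morphisms. So are the inclusion
$[0,\infty)\to\W$, the map $\exp:\R^\sm\to\W$, and the map $\W\to\R^\sm$, $w\mapsto1/(1+w)$.
\end{Eg}

The plots of $\Xcal$ on $A$ are exactly the morphisms $A\to\Xcal$. A plot of a product is a tuple of
plots. A map $A\to\Ycal^\Xcal$ is a plot exactly when its uncurried form $A\times\Xcal\to\Ycal$ is a
morphism. An undecorated $\R^n$ always denotes the definable set.

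\subsection{Correctness on Definable Sets and Manifolds}

\begin{Thm}[Two full embeddings]\label{thm:embed}
The morphisms between definable sets are the definable maps. The morphisms $M^\sm\to M'^{\,\sm}$ are
the $C^\infty$ maps. Both embeddings preserve finite products.
\end{Thm}
\begin{proof}
The first claim holds because the identity of a definable set is a plot. The claim on products, and
the fact that smooth maps are morphisms, follow from Lemma~\ref{lem:smoothable}.

Let $f:M^\sm\to M'^{\,\sm}$ be a morphism, and let $x\in M$ and $r\ge1$. Choose a diffeomorphism
$\kappa$ from $\R^n$ onto a neighbourhood of $x$, with $\kappa(0)=x$. The smooth function
$\varphi(t):=e^{-1/t^2}\sin(\pi/t)$ has a simple zero at each point of $S:=\{1/2,1/3,\dots\}$. Hence
\[
 p(t):=\kappa(\varphi(t_1),\dots,\varphi(t_n))
\]
is a plot on $I^n$ which, at each point of $S^n$, takes the value $x$ and is a local diffeomorphism.
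The map $f\circ p$ is smoothable, so it is $C^r$ on an open definable set whose complement in $I^n$
has dimension less than $n$. By (O3) and induction on $n$, a definable set containing $S^n$ has
dimension $n$. So $f\circ p$ is $C^r$ near some point of $S^n$, and therefore $f$ is $C^r$ near $x$.
\end{proof}

\subsection{Why There Are Two Real Lines}

One can branch and condition on $\R$, and one can apply every smooth function to $\R^\sm$. The next
result shows that these two roles cannot be merged.

\begin{Prp}[Conditioning forces jumps]\label{prp:nogo}
Let $X$ be uniform on $(-1,2)$, and let $L$ be any version of the conditional law of $X$ given $X^2$.
\begin{enumerate}
\item $L$ is not a Kleisli morphism of $\SSS$ from the line to itself.
\item Let $\mathcal K$ be a class of Markov kernels between Euclidean spaces, closed under
composition and products. Suppose it contains $L$, the uniform law on $I$, and all $C^\infty$ maps.
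Then it contains $\theta\mapsto\mathrm{Ber}(b(\theta)/2)$ for every continuous $b:\R\to I$, including
the nowhere differentiable ones.
\end{enumerate}
\end{Prp}
\begin{proof}
We have $L(x)=\frac12(\delta_{\sqrt x}+\delta_{-\sqrt x})$ for almost all $x\in(0,1)$, and
$L(x)=\delta_{\sqrt x}$ for almost all $x\in(1,4)$.

(1) Such a Kleisli morphism is the law of a random variable depending smoothly on $x$
\cite[\S6]{For26}, so it is weakly continuous. But $L$ is not weakly continuous at $1$.

(2) Every open subset of $\R^2$ is the set where some smooth function with values in $[0,1/2)$ is
positive. Subtracting two such functions gives a smooth $h$ with $|h|<1/2$ that has the sign of
$u-b(\theta)$. Draw $u,v$ independently and uniformly from $I$, and put $x:=1+v\,h(\theta,u)$. For
each $\theta$ the law of $x$ is absolutely continuous, and $x<1$ has probability $b(\theta)$. A sample
$y$ from $L(x)$ is therefore negative with probability $b(\theta)/2$, and $|y|>1/2$ almost surely.
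Finally apply a smooth function equal to $1$ on $(-\infty,-1/2]$ and to $0$ on $[1/2,\infty)$.
\end{proof}

\section{The Probability Monad and its Conditionals}\label{sec:prob}

\subsection{The Monad}

Let $\Sigma_\Xcal$ be the $\sigma$-algebra of those subsets of $\Xcal$ whose preimage under every
plot is Borel. Morphisms are measurable. For a definable set, $\Sigma$ is the Borel $\sigma$-algebra.
For $\W$ and $M^\sm$ it contains the Borel sets.

As in \cite{HKSY17,For26}, a family of measures will be a plot when it has a sampler. Our seeds are
finite-dimensional, and they may carry a density.

\begin{Def}[Samplers and their laws]
A \emph{sampler} from $A$ to $\Xcal$ consists of a number $d\ge0$, a plot $Y:A\times I^d\to\Xcal$ and
a smoothable $U:A\times I^d\to\R$, with $\int e^{U(a,u)}du=1$ for all $a$. Its \emph{law} is the
family of probability measures on $\Sigma_\Xcal$ given by
\[
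 \Law(Y,U)(a):=Y(a,-)_*\big(e^{U(a,u)}\,du\big).
\]
The set $\PP(\Xcal)$ consists of all values of such laws, and its plots are the laws.
\end{Def}

This is a tame space. A sampler can be precomposed with a definable map, and in particular with a
constant one. Finitely many samplers can be glued, after adding unused coordinates to their seeds.

\begin{Thm}[The monad]\label{thm:monad}
With Dirac measures as unit and integration of kernels as composition, $\PP$ is a strong commutative
affine monad on $\Tame$. Its Kleisli category is a Markov category.
\end{Thm}
\begin{proof}
The unit sends a plot $p$ to $\Law(p,0)$, with $d=0$.

Let $k:\Zcal\times\Xcal\to\PP(\Ycal)$ be a morphism and let $S\in\Sigma_\Ycal$. Along each plot,
$k(-)(S)$ is a parametric integral of a Borel function. So $k(-)(S)$ is measurable, and we may define
\[
 k^*(z,\mu):=\int k(z,x)\,\mu(dx).
\]
Take a plot $(p,\Law(Y,U))$ of $\Zcal\times\PP(\Xcal)$ on $A$. Then $(a,u)\mapsto k(p(a),Y(a,u))$ is a
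plot of $\PP(\Ycal)$ on $A\times I^d$. Write it as $\Law(Y',U')$, with seed in $I^{d'}$. By Fubini's
theorem, $k^*$ sends the given plot to the law of the sampler $(Y',U+U')$, with seed in $I^{d+d'}$. So
$k^*$ is a morphism $\Zcal\times\PP(\Xcal)\to\PP(\Ycal)$.

Naturality in $\Zcal$ and the unit and associativity laws are the usual identities for Markov
kernels. Hence $\PP$ is a strong monad. For $\mu=\Law(Y,U)$ and $\nu=\Law(Y',U')$, the two orders of
sampling assign to $S\in\Sigma_{\Xcal\times\Ycal}$ the two iterated integrals of the Borel function
\[
 1_S(Y(u),Y'(v))\,e^{U(u)+U'(v)} .
\]
These agree, so $\PP$ is commutative. Also $\PP(\mathbf1)=\mathbf1$. The last claim follows by
\cite[\S3]{Fri20}.
\end{proof}

\subsection{Expectation and Bayes' Rule}

For $\mu\in\PP(\Xcal)$ and $w\in\W^\Xcal$, put $\bayes(\mu,w):=w\mu/\!\int w\,d\mu$ if the
denominator lies in $(0,\infty)$. Otherwise put $\bayes(\mu,w):=\mu$.

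\begin{Thm}[Expectation and Bayes' rule are morphisms]\label{thm:bayes}
For every $\Xcal$, the following maps are morphisms:
\[
 \E:\PP(\W)\to\W,\qquad \E:\PP(\R^\sm)\to\R^\sm,\qquad
 \bayes:\PP(\Xcal)\times\W^\Xcal\to\PP(\Xcal).
\]
\end{Thm}
\begin{proof}
The mean of $\Law(Y,U)$ is $\int Ye^U\,du$. If $Y$ is a weight, this is a weight by
Theorem~\ref{thm:weights}. If $Y$ is smoothable, it is smoothable by Corollary~\ref{cor:int}.

Let $(\Law(Y,U),\,a\mapsto w_a)$ be a plot of $\PP(\Xcal)\times\W^\Xcal$. Then
$w_a(Y(a,u))\,e^{U(a,u)}$ is a weight on $A\times I^d$. Theorem~\ref{thm:weights} gives a definable
set $A'$ and maps $\psi,V$. On $A'$, the image of our plot under $\bayes$ is the law of the sampler
$\big(Y(a,\psi(a,u)),V\big)$. On $A\setminus A'$ it is $\Law(Y,U)$. These two plots glue.
\end{proof}

\begin{Eg}[The usual distributions]\label{eg:dist}
Let $f:A\times\R^d\to[0,\infty)$ be definable with $0<\int f(a,x)\,dx<\infty$. Pull $f\,dx$ back to
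$I^d$ along a definable diffeomorphism, apply $\bayes$ to the uniform law, and push forward again.
This shows that the normalised family is a morphism $A\to\PP(\R^d)$. We obtain the Gaussian, Gamma,
Beta, Dirichlet and Student families, with all continuous parameters varying, and their truncations to
definable sets of positive mass. The normalising constants need not be definable.

Reweighting a fair coin by $1/(1+w)$ and $1/(1+1/w)$ gives a morphism $\W\to\PP(\{0,1\})$, the coin
with odds $w$. Through it a computed expectation can steer the rest of a program.
\end{Eg}

\subsection{Disintegration is a Morphism}

A natural way to condition on a point is to condition on a small ball and let it shrink; compare
\cite{Tju80}. For general measures the limit exists only almost everywhere. In $\Tame$ it exists
everywhere, and it depends tamely on all the data.

\begin{Lem}[Weak limits are morphisms]\label{lem:limit}
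Let $Q$ be a compact definable set. Every $\nu\in\PP(Q)^I$ has a weak limit as $\eps\downarrow0$.
This limit lies in $\PP(Q)$, and $\lim:\PP(Q)^I\to\PP(Q)$ is a morphism.
\end{Lem}
\begin{proof}
A plot of $\PP(Q)^I$ on $A$ is the law of a sampler $(Y,U)$ from $A\times I$ to $Q$. Put
\[
 Y_0(a,u):=\lim_{\eps\downarrow0}Y(a,\eps,u),\qquad U_0(a,u):=\lim_{\eps\downarrow0}U(a,\eps,u).
\]
By (O2) and compactness, $Y_0$ is a definable map into $Q$. By Lemma~\ref{lem:smoothable}(3), $U_0$ is
smoothable. Since $U$ is bounded, dominated convergence gives
\[
 \int h(Y)\,e^U\,du\longrightarrow\int h(Y_0)\,e^{U_0}\,du\qquad\text{for all }h\in C(Q).
\]
Taking $h=1$ shows that $(Y_0,U_0)$ is a sampler. Its law is the weak limit.
\end{proof}

A \emph{conditional} \cite[\S11]{Fri20} of a Kleisli morphism $K:\Zcal\to\PP(\Xcal\times\Ycal)$ is a
morphism $L:\Zcal\times\Xcal\to\PP(\Ycal)$ such that
\[
 K(z)=\int\delta_x\otimes L(z,x)\ K_\Xcal(z)(dx)\qquad\text{for all }z,
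\]
where $K_\Xcal$ is the first marginal of $K$.

\begin{Thm}[The disintegration operator]\label{thm:cond}
Let $B$ and $C$ be definable sets.
\begin{enumerate}
\item There is a morphism $\cond:\PP(B\times C)\times B\to\PP(C)$ such that, for every $\mu$, the
kernel $\cond(\mu,-)$ is a regular conditional distribution of the second coordinate given the first.
\item For every object $\Zcal$, every $K:\Zcal\to\PP(B\times C)$ has the conditional
$(z,x)\mapsto\cond(K(z),x)$. In particular the definable sets form a Markov category with
conditionals.
\item There is a morphism $\dens:\PP(B)\times\PP(B)\times B\to\W$ such that $\dens(\nu,\mu,-)$ is a
version of $d\nu/d\mu$ whenever $\nu\ll\mu$.
\end{enumerate}
\end{Thm}
\begin{proof}
(1) We may assume $C\ne\emptyset$. Choose a definable injection $\iota$ of $C$ into a closed cube $Q$.
Let $\pi:Q\to C$ be its inverse, extended by a constant. Both maps are morphisms, although $\pi$ need
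not be continuous.

Let $w_{x,\eps}(x',y)$ be the indicator of $|x'-x|\le\eps$. It is definable in all its arguments, so
$(x,\eps)\mapsto w_{x,\eps}$ is a morphism $B\times I\to\W^{B\times C}$. Define
\begin{equation}\label{eq:cond}
 \cond(\mu,x):=\pi_*\lim_{\eps\downarrow0}\ (\iota\circ\mathrm{pr}_C)_*\,\bayes(\mu,w_{x,\eps}).
\end{equation}
This is a morphism by Theorem~\ref{thm:bayes}, Lemma~\ref{lem:limit} and cartesian closedness.

Fix $\mu$. Let $\lambda$ be its first marginal, and let $\kappa$ be any Borel regular conditional
distribution. Write $D_\eps(x)$ for the closed ball of radius $\eps$ about $x$. For $x$ in the support
of $\lambda$ and $h\in C(Q)$, the integral of $h$ against the measure under the limit in
\eqref{eq:cond} is
\[
 \frac1{\lambda(D_\eps(x))}\int_{D_\eps(x)}\Big(\int h\circ\iota\ d\kappa_{x'}\Big)\lambda(dx').
\]
By the Lebesgue--Besicovitch differentiation theorem \cite[Chapter 2]{Mat95}, this tends to
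$\int h\circ\iota\,d\kappa_x$ for $\lambda$-almost every $x$. Let $h$ range over a countable dense
subset of $C(Q)$. It follows that the limit in \eqref{eq:cond} is $\iota_*\kappa_x$ for
$\lambda$-almost every $x$. For those $x$ we have $\cond(\mu,x)=\kappa_x$.

(2) This is (1) applied to each $K(z)$.

(3) Put $\dens(\nu,\mu,x):=\lim_{\eps\downarrow0}\nu(D_\eps(x))/\mu(D_\eps(x))$. The numerator and
denominator are expectations of definable indicators. So $\dens$ is a morphism by
Theorem~\ref{thm:bayes} and Lemma~\ref{lem:weights}. The differentiation theorem identifies it with
$d\nu/d\mu$ almost everywhere.
\end{proof}

\subsection{Conditioning on a Random Function}

In quasi-Borel spaces, the indicator function of a uniformly random singleton $\{x\}$ has the same
law as the zero function \cite{SSSW21}. Consequently $x$ has no conditional law given that indicator.
In $\Tame$, definable choice recovers $x$ from $\{x\}$, and the same idea works in general.

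\begin{Thm}[Function-valued observations]\label{thm:higher}
Let $A,B,B'$ be definable, let $\Xcal:=B^{B'}$, and let $\Ycal$ be any tame space. Every morphism
$K:A\to\PP(\Xcal\times\Ycal)$ has a conditional $A\times\Xcal\to\PP(\Ycal)$.
\end{Thm}
\begin{proof}
Since $K$ is a plot, $K=\Law((\xi,\eta),U)$ for a sampler with seed in some $I^d$. For $g\in\Xcal$
consider the set
\[
 S(a,g):=\{u\in I^d\mid \xi(a,u)(b')=g(b')\text{ for all }b'\in B'\}.
\]
Along any plot of $A\times\Xcal$ these sets form a definable family. Put $R(a,g):=e(S(a,g))$, with $e$
as in (O4), and let $R(a,g)$ be the centre of the cube if $S(a,g)$ is empty. Then
$R:A\times\Xcal\to I^d$ is a morphism. The map $c(a,u):=R(a,\xi(a,u))$ is therefore definable, and it
satisfies $\xi(a,c(a,u))=\xi(a,u)$.

Let $\nu(a)\in\PP(I^d\times I^d)$ be the law of $(c(a,u),u)$ under $e^{U(a,u)}du$, and put
\[
 L(a,g):=\eta(a,-)_*\,\cond\big(\nu(a),R(a,g)\big).
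\]
This is a morphism by Theorems~\ref{thm:monad} and~\ref{thm:cond}.

Fix $a$ and omit it from the notation. For $S\in\Sigma_{\Xcal\times\Ycal}$ the set
$T:=\{(v,u)\mid(\xi(v),\eta(u))\in S\}$ is Borel. Using $\xi\circ c=\xi$ and $c=R\circ\xi$, and
writing subscripts for sections, we get
\[
 K(S)=\nu(T)=\int\cond(\nu,c(u))(T_{c(u)})\,e^{U(u)}du=\int L(\xi(u))(S_{\xi(u)})\,e^{U(u)}du .
\]
The last expression is $\int(\delta_g\otimes L(g))(S)\,K_\Xcal(dg)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The monad is that of Theorem~\ref{thm:monad}. Part (1) is Theorem~\ref{thm:embed} together with
Example~\ref{eg:dist}. Parts (2), (3) and (4) are Theorems~\ref{thm:bayes}, \ref{thm:cond}
and~\ref{thm:higher}. A morphism $\R^q\to\W$ is a weight, so part (5) is
Lemma~\ref{lem:weights}(3).
\end{proof}

\section{An Application: Differentiating Nested Inference}\label{sec:app}

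\subsection{Objectives and their Gradients}

Consider the simply typed $\lambda$-calculus with finite products, finite sums and a monad. Take as
constants all definable maps, all smooth maps, the morphisms of Examples~\ref{eg:objects}
and~\ref{eg:dist}, and $\E$, $\bayes$, $\cond$ and $\dens$. Every term denotes a morphism of $\Tame$.
So a term of type $\W$ with a free variable $\theta\in\R^q$ denotes a weight, and is piecewise $C^r$
for every $r$. A term of type $\R^\sm$ with a free variable in $(\R^q)^\sm$ is $C^\infty$ everywhere,
by Theorem~\ref{thm:embed}.

\begin{Eg}[Two observers]
Draw $z$ from a standard Gaussian on $\R^n$, and let $y=g(\theta,z)$ for any definable $g$. For
instance, $g$ may be a rectifier network with clipped and quantised outputs, so that the law of $y$
has parts of several dimensions.

A first observer sees $y$ and forms the posterior of $z$ using $\cond$. She computes the posterior
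means $\ell_0,\ell_1$ of two nonnegative definable costs, and takes action $1$ with odds
$(\ell_0/\ell_1)^\beta$ for a fixed $\beta>0$. A second observer sees her action and one coordinate of
$z$, and draws $z'$ from his own posterior. The mean square error $\E|z-z'|^2$ is a term of the
calculus. It is therefore a finite, piecewise $C^r$ function of $\theta$.

Information-theoretic objectives are covered too. Let $y$ and $y'$ be definable functions of
$(\theta,z)$ whose mutual information is finite for all $\theta$. Let $w$ be the density, computed by
$\dens$, of their joint law with respect to the product of its marginals. The mutual information is
$\E\log(1+w)-\E\log(1+1/w)$. The second term is at most $\E[1/w]\le1$. So the mutual information is a
difference of two finite weights, and it is piecewise $C^r$.
\end{Eg}

Suppose now that a program only samples from definable densities and applies definable maps. Its
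expected output is then the integral of one definable function, namely output times density. For
such programs hypothesis (D) of \cite{For26} can be arranged off a thin set by rewriting the
integrand.

\begin{Cor}[Differentiation under the integral sign]\label{cor:pathwise}
Let $f:\R^q\times\R^d\to\R$ be definable, with $f(\theta,-)$ integrable for each $\theta$, and put
$F(\theta):=\int f(\theta,x)\,dx$. For each $r$ there are a closed definable set $N\subseteq\R^q$ of
dimension less than $q$, and a definable function $g$ that is $C^r$ on $(\R^q\setminus N)\times\R^d$,
such that
\[
 \partial^\alpha F(\theta)=\int_{I^d}\partial^\alpha_\theta g(\theta,u)\,du
 \qquad(\theta\notin N,\ |\alpha|\le r).
\]
The integrands are bounded, locally uniformly in $\theta\notin N$.
\end{Cor}
\begin{proof}
Transport $f\,dx$ to $I^d$, and treat the positive and negative parts separately. For $f\ge0$,
Lemma~\ref{lem:flatten} gives $F=m\int\rho\,du$ with $m$ finite. Apply Theorem~\ref{thm:factor} with
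$\sigma=\rho$ and $h$ the identity. This gives $F=\int_{I^d}g\,du$ for
\[
 g(\theta,u):=m(\theta)\sum\nolimits_j(y_jJ_j)(s(\theta),u).
\]
Let $N$ be the complement of the open cells in a $C^r$ cell decomposition for $m$ and $s$.
\end{proof}

The set $N$ cannot be omitted. For a Cauchy variable $X$ one has
$\E[1/(1+\theta^2X^2)]=1/(1+|\theta|)$.

\subsection{Sard's Condition and the Stochastic Subgradient Method}

An optimiser may well converge to a point where the objective is not smooth. Its analysis therefore
needs to know how the smooth pieces fit together. Write $\partial F$ for the Clarke subdifferential,
and call $\theta$ \emph{critical} if $0\in\partial F(\theta)$.

\begin{Thm}[Sard's condition and the chain rule]\label{thm:sard}
Let $F:\R^q\to\W$ be a morphism that is finite and locally Lipschitz.
\begin{enumerate}
\item The critical values of $F$ form a Lebesgue null set.
\item For every absolutely continuous curve $\gamma$ and almost every $t$, we have
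$(F\circ\gamma)'(t)=\langle v,\gamma'(t)\rangle$ for all $v\in\partial F(\gamma(t))$.
\end{enumerate}
\end{Thm}
\begin{proof}
We establish the projection formula of \cite{BDLS07} for $F$. The graph of $F$ need not be definable,
so we stratify a different set.

Fix $r>q$ and write $F=m\,e^{H\circ\sigma}$ with $H\in C^r(\R^N)$. The definable map $(m,\sigma)$ is
locally bounded, because $F$ is. Let $\Gamma$ be the closure of its graph, and let $\pi$ be the
projection to $\R^q$. Put $\Phi(\theta,t,z):=te^{H(z)}$, which is a $C^r$ function on the ambient
space. By continuity of $F$,
\[
 F\circ\pi=\Phi\quad\text{on }\Gamma .
\]
Stratify as in (O5). Each stratum $T$ of $\R^q$ is the submersive image of a stratum of $\Gamma$, so
$F|_T$ is $C^r$. We claim that
\begin{equation}\label{eq:proj}
 \langle v,\xi\rangle=d(F|_T)_\theta(\xi)\qquad
 \text{for }\theta\in T,\ v\in\partial F(\theta),\ \xi\text{ tangent to }T\text{ at }\theta .
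\end{equation}

The open strata have full measure. So $\partial F(\theta)$ is the convex hull of the limits
$v=\lim\nabla F(\theta_k)$, where $\theta_k\to\theta$ within open strata
\cite[Theorem 2.5.1]{Cla83}. It suffices to treat such $v$. After passing to a subsequence, the points
$p_k:=(\theta_k,m(\theta_k),\sigma(\theta_k))$ lie in one stratum $S$ of $\Gamma$ and converge to a
point $p$ of a stratum $S'$. Then $\pi(S')=T$, so $\xi=\pi\zeta$ for some $\zeta$ tangent to $S'$ at
$p$. By Whitney's condition (a), along a further subsequence there are vectors $\zeta_k\to\zeta$
tangent to $S$ at $p_k$. Hence
\[
 \langle\nabla F(\theta_k),\pi\zeta_k\rangle=d\Phi_{p_k}(\zeta_k)\longrightarrow
 d\Phi_p(\zeta)=d(F|_T)_\theta(\xi).
\]
This proves \eqref{eq:proj}.

By \eqref{eq:proj}, a critical point of $F$ is a critical point of $F|_T$ for its stratum $T$. Since
$r>\dim T$, the classical Sard theorem gives (1).

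For almost every $t$, both $\gamma$ and $F\circ\gamma$ are differentiable at $t$, and $t$ is not
isolated in $\gamma^{-1}(T)$, where $T$ is the stratum of $\gamma(t)$. At such $t$ the vector
$\gamma'(t)$ is tangent to $T$, and $(F\circ\gamma)'(t)=d(F|_T)(\gamma'(t))$. Now \eqref{eq:proj}
gives (2).
\end{proof}

\begin{Cor}[Convergence]
Let $F$ be as in Theorem~\ref{thm:sard}, and let $\theta_{k+1}=\theta_k-\alpha_k(v_k+\xi_k)$ with
$v_k\in\partial F(\theta_k)$. Assume that $\alpha_k\ge0$, $\sum\alpha_k=\infty$ and
$\sum\alpha_k^2<\infty$, and that the iterates are almost surely bounded. Assume that, given the past,
$\xi_k$ has mean zero and second moment bounded by a locally bounded function of $\theta_k$. Then
almost surely $F(\theta_k)$ converges and every limit point of $(\theta_k)$ is critical.
\end{Cor}
\begin{proof}
Davis, Drusvyatskiy, Kakade and Lee \cite[\S\S4--5]{DDKL20} prove this for every locally Lipschitz
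function that has a dense set of non-critical values and satisfies the chain rule (2).
\end{proof}

\section{Discussion}

\subsection{Status of the Results}

Theorem~\ref{thm:main} is unconditional. It rests on the results quoted in Section~\ref{sec:omin}, on
\cite{BH11,Fri20} for the categorical formalities, and on classical measure theory. The following are
not claimed.

\begin{itemize}
\item \emph{Conditionals for every type of observation.} These do not exist. Give $\N$ the plots with
finite range and definable fibres. For $x$ exponentially distributed, observe the sequence
$(1_{x>n})_n\in\{0,1\}^\N$. A conditional would make the posterior mean of $|x|$ a weight in $x$ with a
jump at every positive integer. This contradicts Lemma~\ref{lem:weights}(3).
\item \emph{Unbounded iteration.} If $n\ge0$ is drawn with probability $2^{-n-1}$, then the mean of
$\operatorname{dist}(2^n\theta,\mathbb Z)$ is half the Takagi function, which is nowhere
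differentiable.
\item \emph{Threshold tests on weights.} The map $w\mapsto1_{w>1}$ is not a morphism on $\W$, because
a smooth function can change sign infinitely often on a bounded interval.
\item \emph{Efficiency.} We give no bound on the number of cells, and no algorithm for finding the
function $g$ of Corollary~\ref{cor:pathwise}.
\end{itemize}

\subsection{Relation to Other Work}\label{sec:related}

The pattern of the construction, concrete sheaves with a monad of push-forwards, comes from
\cite{HKSY17,For26}. The category $\Tame$ is not an extension of $\SSS$. It gives up arbitrary
measurable dependence on the seed, and Proposition~\ref{prp:nogo} shows that some such restriction is
needed. The use of one real type for smooth operations and another for branching is taken from ADEV
\cite{LHSM23}, and it also appears in \cite{KNS26}. There one differentiates only along the smooth
type, under domination or tail conditions. Here one may differentiate along both.

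The $\omega$PAP spaces of \cite{HLMS23} allow branching and recursion, and they give
almost-everywhere differentiability of deterministic programs and of trace densities. The Takagi
example shows that this cannot extend to their expectations. Gradients across discontinuities are
treated by boundary terms in \cite{LYY18} and by smoothing in \cite{KOW23}. Disintegration as a
program transformation is due to Shan and Ramsey \cite{SR17}. We know of no earlier model that is
closed under both branching and exact disintegration and that guarantees differentiability of the
resulting objectives.

Integrals of globally subanalytic functions are polynomials in subanalytic functions and their
logarithms \cite{CLR00}, and this class is stable under integration \cite{CM11}. For real powers see
\cite{CCRS23}. Those descriptions are much finer than ours, but the classes are not closed under
division or exponentiation. Convergence of one-variable integrals in general o-minimal structures is
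studied in \cite{Kai05}. Van den Dries \cite{Dri97b} asked whether parametric integrals of definable
functions are definable in a larger o-minimal structure. We do not answer this. We obtain two
consequences that a positive answer would have for $\R_{\mathrm{an},\exp}$, namely finite $C^r$
decompositions and Sard's condition. Bolte, Le and Pauwels \cite{BLP23} derive Sard's condition from
\cite{CM11} when both the loss and the density are globally subanalytic. Theorem~\ref{thm:sard}
extends it, for nonnegative losses, to untruncated Gaussians, exponential nonlinearities and nested
inference.

\subsection{Open Questions}

\begin{enumerate}
\item \textbf{Thresholds.} Do the weights denoted by programs over $\R_{\mathrm{an},\exp}$, written
without arbitrary smooth constants, generate an o-minimal structure? This would be a first step
towards allowing exact comparisons of expectations.
\item \textbf{Infinite smoothness.} For $\R_{\mathrm{an},\exp}$, can the cells in
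Theorem~\ref{thm:main}(5) be chosen independently of $r$ when $F$ is denoted by a program?
\item \textbf{Differentiation as a morphism.} Is $f\mapsto f'$ an endomorphism of the function space
$(\R^\sm)^{\R^\sm}$?
\item \textbf{Complexity.} Does the sharp o-minimality proved in \cite{BCN26} lead to effective bounds
in Theorem~\ref{thm:factor} and Corollary~\ref{cor:pathwise}?
\end{enumerate}

\begin{thebibliography}{HLMS23}

\bibitem[BCN26]{BCN26} G.~Binyamini, O.~Carmon and D.~Novikov, \emph{Logarithmic--exponential
preparation in sharply o-minimal structures}, arXiv:2609.20668.

\bibitem[BDLS07]{BDLS07} J.~Bolte, A.~Daniilidis, A.~Lewis and M.~Shiota, \emph{Clarke subgradients
of stratifiable functions}, SIAM J. Optim. \textbf{18} (2007), 556--572.

\bibitem[BH11]{BH11} J.~C.~Baez and A.~E.~Hoffnung, \emph{Convenient categories of smooth spaces},
Trans. Amer. Math. Soc. \textbf{363} (2011), 5789--5825.

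\bibitem[BLP23]{BLP23} J.~Bolte, T.~Le and E.~Pauwels, \emph{Subgradient sampling for nonsmooth
nonconvex minimization}, SIAM J. Optim. \textbf{33} (2023). arXiv:2202.13744.

\bibitem[BN21]{BN21} G.~Binyamini and D.~Novikov, \emph{The Yomdin--Gromov algebraic lemma
revisited}, Arnold Math. J. \textbf{7} (2021). arXiv:2009.02082.

\bibitem[CCRS23]{CCRS23} R.~Cluckers, G.~Comte, J.-P.~Rolin and T.~Servi, \emph{Mellin transforms of
power-constructible functions}, arXiv:2304.04538.

\bibitem[Cla83]{Cla83} F.~H.~Clarke, \emph{Optimization and Nonsmooth Analysis}, Wiley, 1983.

\bibitem[CLR00]{CLR00} G.~Comte, J.-M.~Lion and J.-P.~Rolin, \emph{Nature log-analytique du volume
des sous-analytiques}, Illinois J. Math. \textbf{44} (2000), 884--888.

\bibitem[CM11]{CM11} R.~Cluckers and D.~J.~Miller, \emph{Stability under integration of sums of
products of real globally subanalytic functions and their logarithms}, Duke Math. J. \textbf{156}
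(2011), 311--348.

\bibitem[DDKL20]{DDKL20} D.~Davis, D.~Drusvyatskiy, S.~Kakade and J.~D.~Lee, \emph{Stochastic
subgradient method converges on tame functions}, Found. Comput. Math. \textbf{20} (2020), 119--154.

\bibitem[DM96]{DM96} L.~van den Dries and C.~Miller, \emph{Geometric categories and o-minimal
structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem[DMM94]{DMM94} L.~van den Dries, A.~Macintyre and D.~Marker, \emph{The elementary theory of
restricted analytic fields with exponentiation}, Ann. of Math. \textbf{140} (1994), 183--205.

\bibitem[Dri97a]{Dri97a} L.~van den Dries, \emph{$T$-convexity and tame extensions II}, J. Symbolic
Logic \textbf{62} (1997), 14--34.

\bibitem[Dri97b]{Dri97b} L.~van den Dries, \emph{Re: Measures of semi algebraic sets}, FOM mailing
list, 15 December 1997.

\bibitem[Dri98]{Dri98} L.~van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge
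University Press, 1998.

\bibitem[DS00]{DS00} L.~van den Dries and P.~Speissegger, \emph{The field of reals with multisummable
series and the exponential function}, Proc. London Math. Soc. \textbf{81} (2000), 513--565.

\bibitem[For26]{For26} P.~Forr\'e, \emph{Sample-smooth spaces: a convenient category for
differentiable probabilistic programming}, arXiv:2609.26270.

\bibitem[Fri20]{Fri20} T.~Fritz, \emph{A synthetic approach to Markov kernels, conditional
independence and theorems on sufficient statistics}, Adv. Math. \textbf{370} (2020), 107239.

\bibitem[HKSY17]{HKSY17} C.~Heunen, O.~Kammar, S.~Staton and H.~Yang, \emph{A convenient category for
higher-order probability theory}, LICS 2017.

\bibitem[HLMS23]{HLMS23} M.~Huot, A.~K.~Lew, V.~K.~Mansinghka and S.~Staton, \emph{$\omega$PAP
spaces: reasoning denotationally about higher-order, recursive probabilistic and differentiable
programs}, LICS 2023.

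\bibitem[Kai05]{Kai05} T.~Kaiser, \emph{On convergence of integrals in o-minimal structures on
archimedean real closed fields}, Ann. Polon. Math. \textbf{87} (2005), 175--192.

\bibitem[KNS26]{KNS26} J.~Karwowski, F.~Nielsen and S.~Staton, \emph{Compositional information
geometry of probabilistic programs}, arXiv:2610.17886.

\bibitem[KOW23]{KOW23} B.~Khajwal, C.-H.~L.~Ong and D.~Wagner, \emph{Fast and correct gradient-based
optimisation for probabilistic programming via smoothing}, ESOP 2023.

\bibitem[LHSM23]{LHSM23} A.~K.~Lew, M.~Huot, S.~Staton and V.~K.~Mansinghka, \emph{ADEV: sound
automatic differentiation of expected values of probabilistic programs}, POPL 2023.

\bibitem[LMS03]{LMS03} J.-M.~Lion, C.~Miller and P.~Speissegger, \emph{Differential equations over
polynomially bounded o-minimal structures}, Proc. Amer. Math. Soc. \textbf{131} (2003), 175--183.

\bibitem[LYY18]{LYY18} W.~Lee, H.~Yu and H.~Yang, \emph{Reparameterization gradient for
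non-differentiable models}, NeurIPS 2018.

\bibitem[Mat95]{Mat95} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces},
Cambridge University Press, 1995.

\bibitem[PW06]{PW06} J.~Pila and A.~J.~Wilkie, \emph{The rational points of a definable set}, Duke
Math. J. \textbf{133} (2006), 591--616.

\bibitem[Ros83]{Ros83} M.~Rosenlicht, \emph{The rank of a Hardy field}, Trans. Amer. Math. Soc.
\textbf{280} (1983), 659--671.

\bibitem[SR17]{SR17} C.-c.~Shan and N.~Ramsey, \emph{Exact Bayesian inference by symbolic
disintegration}, POPL 2017.

\bibitem[SSSW21]{SSSW21} M.~Sabok, S.~Staton, D.~Stein and M.~Wolman, \emph{Probabilistic programming
semantics for name generation}, POPL 2021.

\bibitem[Tju80]{Tju80} T.~Tjur, \emph{Probability Based on Radon Measures}, Wiley, 1980.

\end{thebibliography}
\end{document}
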